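\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\U}{\mathscr{U}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\Sch}{\mathscr{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Gr}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Sin}{S^{\mathrm{in}}}
\newcommand{\Sout}{S^{\mathrm{out}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Mehler formula for all times]{Mehler formula for all times and exact propagation of singularities for time-dependent non-selfadjoint quadratic operators}
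\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider dissipative quadratic operators whose coefficients are integrable functions of time. We compute the Weyl symbols of their evolution operators at all times, caustics included, with no sign ambiguity. This removes the short-time restriction from Pravda-Starov's generalized Mehler formula. We then replace the known inclusions for the Gabor and Gelfand--Shilov wave front sets of the solutions by an identity, which answers a question of White. Finally, we prove smoothing estimates with matching upper and lower bounds.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Mehler formulas and quadratic Hamiltonians}

In the Weyl quantization, Mehler's formula says that $e^{t(\Delta_x-x^2)}$ has the symbol $(\cosh t)^{-n}e^{-(x^2+\xi^2)\tanh t}$. H\"ormander~\cite{H95} extended it to every time-independent quadratic form with non-positive real part. For time-dependent selfadjoint Hamiltonians, the corresponding formula is due to Mehlig and Wilkinson~\cite{MW}. Proofs, with the computation of the phase, were given by Combescure and Robert~\cite{CR} and de Gosson~\cite{dG}.

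Pravda-Starov~\cite{PS} treated operators which are both time-dependent and non-selfadjoint, with continuous coefficients. He identified the evolution operators, up to sign, with Fourier integral operators. He also proved a Mehler formula on sufficiently short time intervals, and an inclusion for the Gabor wave front sets of the solutions. In the autonomous case, later works give smoothing estimates~\cite{AB}, the exact propagation of global analytic singularities~\cite{W}, and bounds in modulation spaces~\cite{Tr,GRT}.

The purpose of this article is to obtain the Mehler formula on arbitrary time intervals, and to determine the singularities of the solutions exactly. To our knowledge, the second result is new for autonomous equations as well.

\subsection{Quadratic operators}

We write $\langle\cdot,\cdot\rangle$ for the bilinear scalar product, $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\rr^n)$, and $\langle X\rangle=(1+|X|^2)^{1/2}$. Operator norms are also denoted by $\|\cdot\|$. We set
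$$J=\begin{pmatrix}0&I_n\\-I_n&0\end{pmatrix},\qquad \sigma(X,Y)=\langle JX,Y\rangle,\qquad \Pi_\pm=\tfrac12(I\mp iJ).$$
Throughout, $q_t(X)=\langle Q_tX,X\rangle$, $X=(x,\xi)\in\rr^{2n}$, where the matrices $Q_t$ are symmetric and
\begin{equation}\label{H}
Q\in L^1([0,T],\cc^{2n\times 2n}),\qquad \re Q_t\le0\quad\text{for almost every }t.
\end{equation}
The Weyl quantization of $q_t$ is $q_t^w$, and its Hamilton map is $F_t=JQ_t$. For $Y=(y,\eta)\in\cc^{2n}$, we let $L_Y=\langle\eta,x\rangle-\langle y,D_x\rangle$, the operator with symbol $\sigma(Y,\cdot)$.

We define a complex flow $R$ and a real flow $\Phi$ by
$$\partial_tR(t,\tau)=2iF_tR(t,\tau),\qquad \partial_t\Phi(t,\tau)=-2(\im F_t)\Phi(t,\tau),\qquad R(\tau,\tau)=\Phi(\tau,\tau)=I.$$
For $\tau\le t$, the damping along the real trajectory ending at $X$ is the non-negative quadratic form
$$\Gr_{t,\tau}(X)=-\int_\tau^t\re q_\theta\big(\Phi(\theta,t)X\big)\,d\theta .$$
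The undamped trajectories end and start in the spaces
$$\Sout_{t,\tau}=\{X\in\rr^{2n}:\Gr_{t,\tau}(X)=0\},\qquad \Sin_{t,\tau}=\Phi(\tau,t)\Sout_{t,\tau}.$$
By Lemma~\ref{energy}, $\Sout_{t,\tau}$ is the time-dependent singular space of~\cite{PS}. For autonomous equations and $t>\tau$, both spaces equal the singular space of~\cite{HP}. We omit $(t,\tau)$ when it is fixed.

\subsection{Statements of the main results}

We first define the evolution under the assumption (\ref{H}).

\begin{theorem}[Existence and uniqueness]\label{th1}
There is a unique family $(\U(t,\tau))_{0\le\tau\le t\le T}$ of contractions on $L^2(\rr^n)$ such that, for $u\in\Sch(\rr^n)$, the map $t\mapsto\U(t,\tau)u$ is continuous in $\Sch(\rr^n)$ and
$$\U(t,\tau)u=u+\int_\tau^tq_\theta^w\,\U(\theta,\tau)u\,d\theta.$$
The operators $\U$ and $\U^*$ are continuous on $\Sch(\rr^n)$, so that they extend by duality to $\Sch'(\rr^n)$, and
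\begin{equation}\label{egorov}
L_{RY}\U=\U L_Y,\qquad L_{\overline R^{-1}Y}\U^*=\U^*L_Y,\qquad Y\in\cc^{2n}.
\end{equation}
\end{theorem}

We call $(t,\tau)$ a \emph{caustic} if $\det(R(t,\tau)+I)=0$. Let
$$E=\Sin\cap\Ker(\Phi+I),\qquad E^\sigma=\{X\in\rr^{2n}:\sigma(X,Y)=0\text{ for all }Y\in E\}.$$
Lemma~\ref{cayley} shows that $\Ker(R+I)$ and $\Ran(R+I)$ are the complexifications of $E$ and $E^\sigma$. It also shows that
\begin{equation}\label{defg}
g(X)=-i\sigma\big(X,(R-I)Y\big),\qquad X=(R+I)Y\in E^\sigma,
\end{equation}
is a well-defined quadratic form on $E^\sigma$ with $\re g\le0$, and that
$$\D(t,\tau)=\det\big(\Pi_+R(t,\tau)+\Pi_-\big)$$
never vanishes for $t\ge\tau$. Let $G$ be the symmetric matrix of $g$ in an orthonormal basis of $E^\sigma$.

\begin{theorem}[Mehler formula for all times]\label{th2}
For all $0\le\tau\le t\le T$, the Weyl symbol of $\U(t,\tau)$ is
\begin{equation}\label{mehler}
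p_{t,\tau}=\pi^{\frac12\dim E}\,\frac{\sqrt{\det(I-G)}}{\sqrt{\D(t,\tau)}}\;e^{g}\,\delta_{E^\sigma}.
\end{equation}
Here $\delta_{E^\sigma}$ is the Euclidean measure on $E^\sigma$. The numerator is the product of the principal square roots of the eigenvalues of $I-G$. The denominator is the square root which is continuous in $t$ and equals $1$ at $t=\tau$.
\end{theorem}

If $E^\sigma=\{0\}$, the measure is the Dirac mass and the numerator is $1$.

Away from caustics, the amplitude has a symplectically invariant expression. Consider the Hermitian form
$$h(X,Y)=i\sigma(\overline X,Y),\qquad h(X)=h(X,X)=|\Pi_+X|^2-|\Pi_-X|^2.$$
The \emph{positive multipliers} of $R$ are its eigenvalues of modulus $>1$, counted with algebraic multiplicity, and its eigenvalues of modulus $1$, each counted as many times as the positive index of $h$ on its generalized eigenspace. By Lemma~\ref{krein}, there are $n$ of them and they vary continuously. A continuous unordered tuple on an interval can be labelled continuously~\cite[Theorem~II.5.2]{Kato}. We may therefore write the positive multipliers of $R(t,\tau)$ as $e^{2\lambda_j(t,\tau)}$, with $\lambda_j$ continuous in $t\in[\tau,T]$ and $\lambda_j(\tau,\tau)=0$.

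\begin{theorem}[The formula away from caustics]\label{th3}
Whenever $\det(R(t,\tau)+I)\ne0$, and whatever caustics occur at earlier times,
\begin{equation}\label{mehler2}
p_{t,\tau}(X)=\Big(\prod_{j=1}^n\frac1{\cosh\lambda_j(t,\tau)}\Big)\exp\Big(-i\sigma\big(X,(R-I)(R+I)^{-1}X\big)\Big).
\end{equation}
This is the case, regardless of the size of $\re Q$, if $\int_\tau^t\|\im Q_\theta\|\,d\theta<\pi/2$.
\end{theorem}

The square of the amplitude in (\ref{mehler2}) is $4^n/\det(R+I)$, and the amplitude is close to $1$ for small $t-\tau$. We thus recover~\cite[Theorem~1.4]{PS}. For continuous coefficients, (\ref{mehler2}) can be deduced \emph{up to sign} from~\cite[Theorem~1.3]{PS} and~\cite[Proposition~5.11]{H95}. Theorems~\ref{th2} and~\ref{th3} add the sign, the caustics and the integrable coefficients.

Caustics can fill whole intervals, so they cannot always be reached by a limit in $t$. Take $n=1$, with $q_t=-i(x^2+\xi^2)$ for $t\le\pi/2$ and $q_t=-\xi^2$ afterwards. At $t=\pi/2+\theta$, $\theta>0$, we find $E=E^\sigma=\{\xi=0\}$, $g=-x^2/\theta$ and $\sqrt\D=i\sqrt{1+\theta}$. Hence
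$$p_{t,0}=-i\sqrt{\pi/\theta}\;e^{-x^2/\theta}\,\delta_0(\xi).$$
Since $R(\pi/2,0)=-I$, this example also shows that the constant $\pi/2$ is optimal.

Several ingredients come from the selfadjoint case. The use of Gaussian states and of a regularization to follow the phase is found in~\cite{CR}. For real symplectic matrices, the selection of multipliers goes back to Krein, and their product is used in the construction of the Conley--Zehnder index~\cite{SZ}.

\subsection{Propagation of Gabor and Gelfand--Shilov singularities}

Let $\varphi(x)=\pi^{-n/4}e^{-x^2/2}$. For real $X$, let $\T_X=e^{iL_X}$ be the phase space translation, and let $V_\psi u(X)=(u,\T_X\psi)$ be the short-time Fourier transform. We call a function \emph{negligible} on a set if it is $O(e^{-N\omega})$ there, in one of the following scales:
\begin{itemize}
\item[$(\mathrm G)$] $\omega(X)=\log\langle X\rangle$, for every $N>0$;
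\item[$(\mathrm B_s)$] $\omega(X)=\langle X\rangle^{1/s}$ with $s>1/2$, for every $N>0$;
\item[$(\mathrm R_s)$] $\omega(X)=\langle X\rangle^{1/s}$ with $s\ge1/2$, for some $N>0$.
\end{itemize}
For $u\in\Sch'(\rr^n)$, the set $WF(u)$ consists of the points of $\rr^{2n}\setminus\{0\}$ having no conic neighborhood on which $V_\varphi u$ is negligible. The scale $(\mathrm G)$ gives the Gabor wave front set~\cite{H91,RW}. The scales $(\mathrm B_s)$ and $(\mathrm R_s)$ give the Gelfand--Shilov wave front sets used in~\cite{CW} and~\cite{W} respectively.

The inclusion
\begin{equation}\label{incl}
WF(\U u)\subset\Phi\big(WF(u)\cap\Sin\big)
\end{equation}
is proved for autonomous equations in~\cite{PRW} for $(\mathrm G)$, where it can be strict, and in~\cite{CW} for $(\mathrm B_s)$. The non-autonomous Gabor case is~\cite[Theorem~1.6]{PS}. White proved that equality holds for autonomous equations in the scale $(\mathrm R_{1/2})$, and asked for which $s$ it holds~\cite[Theorem~1.1 and Remark~1.2]{W}. To compute the left-hand side of (\ref{incl}), we use neighborhoods of $\Sin$ which are in general much thinner than cones.

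\begin{definition}\label{def}
Let $S\subset\rr^{2n}$ be a subspace and $u\in\Sch'(\rr^n)$. Set
$$M^\psi_ru(Z)=\sup\big\{|V_\psi u(Z+W)|:\ W\in\rr^{2n},\ |W|\le r\sqrt{\omega(Z)}\big\}.$$
The relative wave front set $WF_S(u)$ is the complement in $S\setminus\{0\}$ of the set of points having a conic neighborhood in $S$ on which $M_r^\varphi u$ is negligible for some $r>0$.
\end{definition}

\begin{theorem}[Exact propagation]\label{th4}
In each of the above scales, for all $u\in\Sch'(\rr^n)$ and $0\le\tau\le t\le T$,
$$WF\big(\U(t,\tau)u\big)=\Phi(t,\tau)\big(WF_{\Sin_{t,\tau}}(u)\big).$$
\end{theorem}

In the scales $(\mathrm G)$ and $(\mathrm B_s)$ one may take $r=1$, by Lemma~\ref{window}. In particular, $\U u$ is a Schwartz function if and only if $V_\varphi u$ decays rapidly on the tube
$$\{Z+W:\ Z\in\Sin,\ |W|^2\le\log\langle Z\rangle\}.$$
We show in Section~\ref{width} that this criterion fails in general for widths of smaller or larger order. The next statement answers White's question.

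\begin{corollary}\label{cor}
Equality holds in (\ref{incl}) for all $u\in\Sch'(\rr^n)$ if and only if the scale is $(\mathrm R_{1/2})$, or $\Sin$ is $\{0\}$ or $\rr^{2n}$.

More precisely, let $\{0\}\ne\Sin\ne\rr^{2n}$, and let $\Sigma$ be any closed conic subset of $\Sin\setminus\{0\}$, possibly empty. There is $u\in L^2(\rr^n)$ such that, in every scale other than $(\mathrm R_{1/2})$,
$$WF(u)=\Sin\setminus\{0\},\qquad WF(\U u)=\Phi(\Sigma).$$
\end{corollary}

\subsection{Smoothing estimates}

For a real linear form $\ell$ on $\rr^{2n}$, set
$$|\ell|_{t,\tau}=\sup\{\ell(X):\Gr_{t,\tau}(X)\le1\}\in[0,+\infty].$$
This quantity is finite exactly when $\ell$ vanishes on $\Sout_{t,\tau}$.

\begin{theorem}[Two-sided smoothing estimates]\label{th5}
There is $C>1$, depending only on $n$ and on an upper bound for $\int_\tau^t\|Q_\theta\|d\theta$, such that for all $m\ge1$ and all real linear forms $\ell_1,\dots,\ell_m$ vanishing on $\Sout_{t,\tau}$,
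$$\|\ell_1^w\cdots\ell_m^w\,\U(t,\tau)\|\le C^m\sqrt{m!}\,\prod_{j=1}^m|\ell_j|_{t,\tau}.$$
Conversely, every real linear form $\ell$ satisfies
$$\|(\ell^w)^m\,\U(t,\tau)\|\ge C^{-m}\sqrt{m!}\;|\ell|_{t,\tau}^m.$$
\end{theorem}

For autonomous equations and short times, Alphonse and Bernier~\cite{AB} proved an upper bound of this form, with explicit powers of $t-\tau$ in place of $|\ell_j|_{t,\tau}$. They left the non-autonomous case for future work. A link between first order smoothing norms and inverse Gramians of time-independent control systems appears in~\cite[Corollary~14]{TZ}.

As an example, let $q_t^w=\partial_v^2-v^2-b(t)v\partial_x$ on $\rr^2_{x,v}$, with $b\in L^1$ real, and let $\beta$ be a primitive of $b$. Then $\|\partial_x\U(t,\tau)\|$ is comparable to $\big(\min_{\gamma\in\rr}\int_\tau^t|\beta-\gamma|^2\big)^{-1/2}$.

\subsection{Outline of the article}

Section~\ref{s2} contains the symplectic linear algebra and a formula for the image of a wave packet. Theorems~\ref{th1}, \ref{th2} and~\ref{th3} are proved in Section~\ref{s3}. Theorem~\ref{th4}, Corollary~\ref{cor} and Theorem~\ref{th5} are proved in Section~\ref{s4}. The properties of $WF_S$ are established in an appendix (Section~\ref{s5}).

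\section{Non-negative complex symplectic linear transformations}\label{s2}

A complex symplectic matrix $K$ is \emph{non-negative} if $h(KX)\ge h(X)$ on $\cc^{2n}$. We call it \emph{strict} if the inequality is strict for $X\neq0$. Since $h(\overline X)=-h(X)$, the form $h$ vanishes on real vectors, and $\overline K^{-1}$ is non-negative when $K$ is. The matrices $R(t,\tau)$ are symplectic because $F_t$ is skew-symmetric for $\sigma$.

\subsection{The resolvent}

For complex $X$, we put $\Gr(X)=\Gr(\re X)+\Gr(\im X)$.

\begin{lemma}\label{energy}
With $C$ depending only on an upper bound for $\int_\tau^t\|Q_\theta\|d\theta$, we have for $X\in\cc^{2n}$ and $\tau\le\theta\le t$,
\begin{gather}
C^{-1}\Gr(X)\le h(X)-h(R^{-1}X)\le C\Gr(X),\label{e1}\\
|R(\theta,t)X-\Phi(\theta,t)X|^2\le C\Gr(X).\label{e2}
\end{gather}
Consequently $R$ is non-negative, $h(RY)=h(Y)$ if and only if $Y\in\Sin+i\Sin$, and $R=\Phi$ on that space. A real $X$ lies in $\Sout$ if and only if all the $R(\theta,t)X$ are real.
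\end{lemma}

\begin{proof}
Let $A_\theta=-\re Q_\theta$, $X_\theta=R(\theta,t)X$ and $X^0_\theta=\Phi(\theta,t)X$. Let $\alpha$ and $\alpha_0$ be the norms of $A_\theta^{1/2}X_\theta$ and $A_\theta^{1/2}X_\theta^0$ in $L^2([\tau,t])$. Then $\alpha_0^2=\Gr(X)$. As in~\cite[Lemma~3.1]{PS},
$$\partial_\theta h(X_\theta)=2\re\langle\overline{X_\theta},-iJ(2iJQ_\theta)X_\theta\rangle=4|A_\theta^{1/2}X_\theta|^2,$$
so that $h(X)-h(R^{-1}X)=4\alpha^2$.

The generators of the two flows differ by $-2iJA_\theta$, and both flows are bounded by Gronwall's lemma. Duhamel's formula, written with either flow, and the Cauchy--Schwarz inequality give $\sup_\theta|X_\theta-X_\theta^0|\le C\min(\alpha,\alpha_0)$. This proves (\ref{e2}). It also gives $|\alpha-\alpha_0|\le C\min(\alpha,\alpha_0)$, whence (\ref{e1}).

By (\ref{e2}), $R^{-1}=\Phi^{-1}$ on $\Sout+i\Sout$. The remaining assertions follow.
\end{proof}

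\begin{lemma}\label{cayley}
We have $\Ker(R+I)=E+iE$ and $\Ran(R+I)=E^\sigma+iE^\sigma$. The formula
$$g(X,X')=-i\sigma\big(X,(R-I)Y'\big),\qquad X'=(R+I)Y',$$
defines a symmetric bilinear form on $\Ran(R+I)$, with $\re g(X,X)\le0$ on $E^\sigma$. The matrix $\mathcal N=R\Pi_++\Pi_-$ is invertible, and $\det\mathcal N=\D$.
\end{lemma}

\begin{proof}
If $RY=-Y$, then $h(RY)=h(Y)$, so Lemma~\ref{energy} gives the kernel. The identity $\sigma((R+I)Y,Z)=\sigma(Y,(R^{-1}+I)Z)$ shows that the range is the symplectic orthogonal of the kernel.

Changing $Y'$ by an element of the kernel changes $(R-I)Y'$ by an element of the kernel, so $g$ is well defined. If $X=(R+I)Y$, then
$$g(X,X')=-i\big(\sigma(Y,RY')+\sigma(Y',RY)\big),$$
which is symmetric. If $X$ is moreover real, then
$$\re g(X,X)=-\re h\big((R+I)Y,(R-I)Y\big)=h(Y)-h(RY)\le0.$$

If $\mathcal NX=0$, then $|\Pi_+X|^2\le h(R\Pi_+X)=-|\Pi_-X|^2$, so $X=0$. Finally,
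$\det\mathcal N=\det(I+(R-I)\Pi_+)=\det(I+\Pi_+(R-I))=\D$.
\end{proof}

\subsection{Positive multipliers}

\begin{lemma}\label{krein}
A non-negative symplectic matrix $K$ has exactly $n$ positive multipliers $\mu_1,\dots,\mu_n$. Its eigenvalues, with multiplicity, are $\mu_1^{\pm1},\dots,\mu_n^{\pm1}$. The unordered tuple $\mu(K)=(\mu_1,\dots,\mu_n)$ is continuous on the set of non-negative symplectic matrices.
\end{lemma}

\begin{proof}
\emph{Step 1.} Suppose that $K$ is strict. Then it has no eigenvalue of modulus~$1$. Let $E_>$ and $E_<$ be its spectral subspaces for the exterior and the interior of the unit disc. For $0\ne X\in E_<$, the sequence $h(K^mX)$ increases strictly to $0$, so $h(X)<0$. Using $K^{-m}$, we see likewise that $h$ is positive definite on $E_>$. Hence the positive index of $h$ on any invariant subspace $\mathcal L$ is $\dim(\mathcal L\cap E_>)$. In particular $\dim E_>=n$. The spectrum of a symplectic matrix is invariant under inversion, so the first two assertions hold for strict $K$.

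\emph{Step 2.} Let $K$ be non-negative, and let $\mathcal L$ be the generalized eigenspace of an eigenvalue $\mu$ with $|\mu|=1$. We claim that $h$ is non-degenerate on $\mathcal L$.

Choose $\zeta$ of modulus $1$ outside the spectrum, and let $A=(K+\zeta)(K-\zeta)^{-1}$. Denote by $A^\#$ its adjoint for $h$, and by $\perp$ orthogonality for $h$. For $X=(K-\zeta)Y$, we have $\re h(X,AX)=h(KY)-h(Y)\ge0$. By the Cauchy--Schwarz inequality for the form $h(\cdot,(A+A^\#)\cdot)$, the equality $h(X,AX)=0$ therefore implies $A^\#X=-AX$.

This applies to every $X\in\mathcal L\cap\mathcal L^\perp$. Since $A$ preserves $\mathcal L$ and $A^\#$ preserves $\mathcal L^\perp$, the space $\mathcal L\cap\mathcal L^\perp$ is invariant under $A$. If it were non-zero, it would contain an eigenvector $X$ of $A$, with the purely imaginary eigenvalue $\alpha=(\mu+\zeta)/(\mu-\zeta)$. Then $A^\#X=\overline\alpha X$, so $X\perp\Ran(A-\alpha)$. But $X\perp\mathcal L$ and $\mathcal L+\Ran(A-\alpha)=\cc^{2n}$, which forces $X=0$. This proves the claim.

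\emph{Step 3.} Let strict matrices $K'$ tend to $K$. The spectral subspace of $K'$ for the eigenvalues near $\mu$ tends to $\mathcal L$. By Step~2, the positive index of $h$ on it is eventually the same as on $\mathcal L$. By Step~1, this index is the number of positive multipliers of $K'$ near $\mu$. Eigenvalues off the unit circle stay on their side of it. Hence $\mu(K')\to\mu(K)$.

Such $K'$ exist, since $e^{-2i\eps J}K=(e^{2\eps}\Pi_++e^{-2\eps}\Pi_-)K$ is strict for $\eps>0$. This gives the first two assertions for $K$. Finally, let non-negative $K_\nu$ tend to $K$. Choose strict $K'_\nu$ within $1/\nu$ of $K_\nu$, with $\mu(K_\nu')$ within $1/\nu$ of $\mu(K_\nu)$. Then $\mu(K'_\nu)\to\mu(K)$, and so $\mu(K_\nu)\to\mu(K)$.
\end{proof}

\subsection{Wave packets}

We shall use the elementary identities
\begin{equation}\label{ccr}
[L_Y,L_Z]=-i\sigma(Y,Z),\qquad L_Y^*=L_{\overline Y},\qquad \ell^w\T_X=\T_X\big(\ell^w+\ell(X)\big),
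\end{equation}
where $\ell$ is linear and $X$ is real. We also have $L_Y\varphi=0$ for $Y\in\Ran\Pi_+=\{(y,iy):y\in\cc^n\}$. By a \emph{Gaussian} we mean a function $\gamma e^{\frac i2\langle\Omega x,x\rangle}$ with $\gamma\ne0$, $\Omega$ symmetric and $\im\Omega>0$.

The reduction of complex centres to real ones in the next lemma is known from~\cite{GS}, see also~\cite{LST}. We include a proof because we need the damping in the form (\ref{damp}).

\begin{lemma}\label{packet}
Let $K$ be a non-negative symplectic matrix. Let $\K$ be continuous on $\Sch(\rr^n)$, with $L_{KY}\K=\K L_Y$ for all $Y$ and $\psi=\K\varphi\ne0$. Then $\psi$ is a Gaussian, the real matrix $\Theta_K=\re(K^{-1})-J\im(K^{-1})$ is invertible, and
$$\K\,\T_{\Theta_KX}\varphi=e^{-d_K(X)+i\vartheta(X)}\,\T_X\psi,\qquad X\in\rr^{2n}.$$
Here $\vartheta$ is a real quadratic form, and
\begin{equation}\label{damp}
4d_K(X)=2|\im(K^{-1}X)|^2-h(K^{-1}X)
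\end{equation}
is a sum of two non-negative terms.
\end{lemma}

\begin{proof}
The space $K\Ran\Pi_+$ is Lagrangian and $h$ is positive definite on it. It is thus a graph $\{(y,\Omega y)\}$ with $\Omega$ symmetric and $\im\Omega>0$. For $Z$ in this space we have $L_Z\psi=0$. Hence $(D_x-\Omega x)\psi=0$, and $\psi$ is a Gaussian.

The space $\Ran\Pi_+$ is described by the equation $\re Z=J\im Z$. With $Y=\Theta_KX$, we therefore have $K^{-1}X=Y-Y_+$, where $Y_+\in\Ran\Pi_+$ and $|Y_+|^2=2|\im(K^{-1}X)|^2$. Moreover,
\begin{equation}\label{hh}
0=h(X)\ge h(K^{-1}X)=|Y_+|^2+2\re\big(i\sigma(Y_+,Y)\big).
\end{equation}
In particular $Y=0$ implies $X=0$, so $\Theta_K$ is invertible.

Let $f(\theta)=\T_{-\theta X}\K\T_{\theta Y}\varphi$. Since $L_X\K=\K L_{Y-Y_+}$, we obtain from (\ref{ccr})
$$f'(\theta)=i\T_{-\theta X}\K L_{Y_+}\T_{\theta Y}\varphi=i\theta\,\sigma(Y_+,Y)f(\theta).$$
Thus $f(1)=e^{\frac i2\sigma(Y_+,Y)}\psi$, and (\ref{hh}) gives (\ref{damp}).
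\end{proof}

\section{Proofs of the main results}\label{s3}

\subsection{Existence and uniqueness of the evolution operators}

We use the following results of~\cite[Theorems~1.2 and~1.3, Proposition~2.1]{PS}. If $Q$ is continuous and satisfies (\ref{H}), there are contractions $\U(t,\tau)$ on $L^2$ which preserve $\Sch$ and satisfy the first identity in (\ref{egorov}). For $u\in\Sch$, the function $t\mapsto\U(t,\tau)u$ is continuous in $L^2$, equals $u$ at $t=\tau$, and is a $C^1$ solution of $\partial_tw=q_t^ww$ for $t>\tau$.

The form $-\re q_t$ is a sum of squares of real linear forms, so $\re(q_t^ww,w)\le0$ for $w\in\Sch$. Hence an $\Sch$-valued solution of $\partial_tw=q_t^ww+f$ which is absolutely continuous in $L^2$ satisfies
\begin{equation}\label{en}
\|w(t)\|\le\|w(\tau)\|+\int_\tau^t\|f(\theta)\|\,d\theta.
\end{equation}
This proves uniqueness.

By mollification, choose continuous $Q^\nu$ satisfying (\ref{H}) and tending to $Q$ in $L^1$. Their resolvents tend to $R$ uniformly. Let $\U_\nu$ be their evolution operators, and put $\|u\|_m=\|(x^2-\Delta_x)^mu\|$. By (\ref{egorov}) and contractivity, $\|\U_\nu(t,\tau)u\|_m\le C_m\|u\|_m$, uniformly in $\nu$, $t$ and $\tau$. Then (\ref{en}) yields
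$$\|\U_\nu(t,\tau)u-\U_{\nu'}(t,\tau)u\|\le C\|Q^\nu-Q^{\nu'}\|_{L^1}\|u\|_1.$$
Since $\|w\|_m^2\le\|w\|\,\|w\|_{2m}$, the functions $\U_\nu(\cdot,\tau)u$ belong to $C^0([\tau,T],\Sch)$ and converge in that space. The integral equation, the bounds and the first identity in (\ref{egorov}) pass to the limit.

Taking adjoints gives the second identity, at first between maps from $\Sch$ to $\Sch'$. Iterating it shows that $\U^*$ is continuous on $\Sch$. Theorem~\ref{th1} is proved.

\subsection{Computation of the Weyl symbol}

The relations (\ref{egorov}) determine the symbol up to a constant. The next lemma will fix that constant.

\begin{lemma}\label{vac}
For all $\tau\le t\le T$, we have $(\U(t,\tau)\varphi,\varphi)=1/\sqrt{\D(t,\tau)}$.
\end{lemma}

\begin{proof}
Let $u=\U(t,\tau)\varphi$, $a=(u,\varphi)$ and $P=R\Pi_+\mathcal N^{-1}$. For $Y\in\cc^{2n}$, we have $L_{PY}u=0$ by (\ref{egorov}). We also have $L_{Y-PY}^*\varphi=0$, because $Y-PY\in\Ran\Pi_-=\overline{\Ran\Pi_+}$. Therefore
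$$(L_Y^2u,\varphi)=(L_{PY}L_Yu,\varphi)=([L_{PY},L_Y]u,\varphi)=-i\sigma(PY,Y)\,a.$$
The form $q=\sigma(Y,\cdot)^2$ has quantization $L_Y^2$ and Hamilton map $F:X\mapsto\sigma(X,Y)Y$. The last identity thus reads $(q^wu,\varphi)=-i\Tr(FP)a$. Such squares span all quadratic forms, so that for almost every $t$,
$$\partial_ta=-i\Tr(F_tP)\,a.$$
On the other hand, $\partial_t\D=\Tr\big((\partial_t\mathcal N)\mathcal N^{-1}\big)\D=2i\Tr(F_tP)\,\D$. The absolutely continuous function $a\sqrt\D$ is therefore constant, and it equals $1$ at $t=\tau$.
\end{proof}

Let $p\in\Sch'(\rr^{2n})$ be the Weyl symbol of $\U$, and write $\partial_Y=\langle Y,\nabla_X\rangle$. The symbols of $L_Y\U$ and $\U L_Y$ are $\sigma(Y,X)p+\frac i2\partial_Yp$ and $\sigma(Y,X)p-\frac i2\partial_Yp$. So (\ref{egorov}) becomes
\begin{equation}\label{ode}
\partial_{(R+I)Y}\,p=-2i\sigma\big(X,(R-I)Y\big)\,p,\qquad Y\in\cc^{2n}.
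\end{equation}
Taking $Y\in E$, we see that $p$ is annihilated by all linear forms vanishing on $E^\sigma$. Hence $p=f\otimes\delta_0$ in the splitting of $\rr^{2n}$ into $E^\sigma$ and its Euclidean orthogonal, where $f$ is a distribution on $E^\sigma$.

By Lemma~\ref{cayley}, equation (\ref{ode}) now gives $\partial_{X'}f=2g(X,X')f$ for all $X'\in E^\sigma$. Thus $e^{-g}f$ is a constant $c$, that is, $p=c\,e^g\delta_{E^\sigma}$. The Wigner function of $\varphi$ is $\pi^{-n}e^{-|X|^2}$, and $\re(I-G)>0$. Consequently,
$$(\U\varphi,\varphi)=\frac c{\pi^n}\int_{E^\sigma}e^{g(X)-|X|^2}dX=\frac{c\,\pi^{-\frac12\dim E}}{\sqrt{\det(I-G)}}.$$
Comparison with Lemma~\ref{vac} proves Theorem~\ref{th2}.

\subsection{The amplitude away from caustics}

When $E=\{0\}$, we have $G=iJ(R-I)(R+I)^{-1}$, so $(I-G)(R+I)=2(\Pi_+R+\Pi_-)$. The constant $c=\sqrt{\det(I-G)}/\sqrt\D$ therefore satisfies $c^2=4^n/\det(R+I)$. With $\mu_j=e^{2\lambda_j}$, set
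$$\kappa=\prod_{j=1}^n\cosh\lambda_j=2^{-n}e^{-\sum_j\lambda_j}\prod_{j=1}^n(1+\mu_j).$$
By Lemma~\ref{krein}, $\kappa^2=4^{-n}\prod_j(1+\mu_j)(1+\mu_j^{-1})=4^{-n}\det(R+I)$. Hence $c\kappa=\pm1$.

To find the sign at a time $t_0$ which is not a caustic, replace $q_t$ by $q_t-\eps|X|^2$, with $0\le\eps\le1$. The resolvent is continuous in $(\eps,t)\in[0,1]\times[\tau,T]$. By Lemmas~\ref{cayley} and~\ref{krein}, the functions $\D$ and $\prod_j\mu_j$ are continuous and non-zero on this rectangle, and they equal $1$ when $t=\tau$. Their square roots $\sqrt\D$ and $e^{\sum_j\lambda_j}$ are thus jointly continuous. It follows that $c\kappa$ is continuous on the set of $(\eps,t)$ which are not caustics.

For $\eps>0$ there is no caustic, since $\Sin=\{0\}$ for $t>\tau$ and $R=I$ for $t=\tau$. So $c\kappa=1$ for all $\eps>0$ and all $t$. Letting $\eps\to0$ at $t=t_0$ proves (\ref{mehler2}).

Finally, suppose that $0\ne X\in E$, and let $X_\theta=\Phi(\theta,\tau)X$. The curve $X_\theta/|X_\theta|$ joins two antipodal points of the unit sphere, with speed at most $2\|\im Q_\theta\|$. Hence $\int_\tau^t\|\im Q_\theta\|d\theta\ge\pi/2$. Theorem~\ref{th3} is proved.

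\section{Propagation of singularities and smoothing}\label{s4}

\subsection{Exact propagation}

We apply Lemma~\ref{packet} to $\K=\U^*$ and $K=\overline R^{-1}$. The function $\psi=\U^*\varphi$ is non-zero by Lemma~\ref{vac}. With $\Theta=\Theta_K$ and $d=d_K$, we obtain for $u\in\Sch'(\rr^n)$
\begin{equation}\label{stft}
|V_\varphi(\U u)(\Theta X)|=|(u,\U^*\T_{\Theta X}\varphi)|=e^{-d(X)}|V_\psi u(X)|.
\end{equation}
Here $\Theta=\re R+J\im R$ and $4d(X)=2|\im(RX)|^2+h(RX)$. By Lemma~\ref{energy}, the zero set of $d$ is $\Sin$, and $\Theta=\Phi$ on $\Sin$.

Invertible linear maps preserve negligibility. By (\ref{stft}) and Lemma~\ref{tube}, a point $\Theta X\neq0$ therefore lies in $WF(\U u)$ if and only if $X\in WF_{\Sin}(u)$. This proves Theorem~\ref{th4}.

\subsection{The cases of equality}

We prove Corollary~\ref{cor}, writing $S=\Sin$. Since $e^{-d}\le1$, Lemma~\ref{tube} gives $WF_S(u)\subset WF(u)\cap S$, with equality if $S$ is $\{0\}$ or $\rr^{2n}$.

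Consider the scale $(\mathrm R_{1/2})$, and let $Z_0\in S\setminus\{0\}$ and $r>0$. Every $X$ in a small conic neighborhood of $Z_0$ satisfies $|X-Z|\le r\sqrt{\omega(Z)}$ and $|Z|\ge|X|/2$, where $Z$ is its orthogonal projection on $S$. Then $|V_\varphi u(X)|\le M_r^\varphi u(Z)$, so $WF_S(u)=WF(u)\cap S$ in this scale.

It remains to prove the second part of the corollary. Fix a unit vector $e$ orthogonal to $S$. For odd $j\ge1$, choose unit vectors $e_j\in S$ such that every unit vector of $S$ is the limit of a subsequence. For even $j$, choose unit vectors $e_j\in\Sigma$ with the same property in $\Sigma$; if $\Sigma$ is empty, omit the even indices. Set
$$Y_j=4^j\Big(e_j+\frac ej\Big)\ \ (j\text{ odd}),\qquad Y_j=4^je_j\ \ (j\text{ even}),\qquad u=\sum_j|Y_j|^{-3}\T_{Y_j}\varphi.$$
We have $|V_\varphi(\T_Y\varphi)(X)|=e^{-|X-Y|^2/4}$, and $|Y_j-Y_l|\ge\frac344^j$ for $l\ne j$. Hence
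\begin{equation}\label{two}
|V_\varphi u(X)|\le C\sup_je^{-|X-Y_j|^2/4},\qquad |V_\varphi u(Y_j)|\ge\tfrac12|Y_j|^{-3}\quad\text{for large }j.
\end{equation}
The limit points of $Y_j/|Y_j|$ are exactly the unit vectors of $S$. So (\ref{two}) gives $WF(u)=S\setminus\{0\}$ in every scale. The even indices give $\Sigma\subset WF_S(u)$.

Now let $Z$ be large and lie in a closed cone of $S$ which does not meet $\Sigma$. For even $j$, we have $|Z-Y_j|\ge b|Z|$ with some $b>0$. For odd $j$ with $4^j\le|Z|/2$, we have $|Z-Y_j|\ge|Z|/2$. For the other odd $j$,
$$|Z-Y_j|\ge4^j/j\ge b|Z|/\log|Z|.$$
In every scale except $(\mathrm R_{1/2})$, we have $\omega(Z)=o(|Z|^2/\log^2|Z|)$. Thus $M_1^\varphi u$ is negligible on the cone, by (\ref{two}). Hence $WF_S(u)=\Sigma$, and Theorem~\ref{th4} completes the proof.

\subsection{The width of the tube}\label{width}

We check that, in the Gabor scale, the radius $\sqrt{\log\langle Z\rangle}$ cannot be replaced by a radius $w(|Z|)$ of larger or smaller order. Take $n=2$ and $q=-(x_2^2+\xi_2^2)$, so that $\Sin=\{x_2=\xi_2=0\}$ for $t>0$. Let $\phi_k$ be the Hermite functions, let $Z_j\in\Sin$ be the point with $x_1=4^j$, $\xi_1=0$, and let
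$$u=\sum_j2^{-j}\T_{Z_j}(\phi_0\otimes\phi_{k_j}),\qquad 1\le k_j\le j^2.$$
The operator $\U(t,0)$ multiplies the $j$-th term by $e^{-(2k_j+1)t}$. With $W_2$ the $(x_2,\xi_2)$-component of $W$,
$$|V_\varphi(\phi_0\otimes\phi_k)(W)|=e^{-|W|^2/4}\,(|W_2|^2/2)^{k/2}/\sqrt{k!}.$$

If $w(\rho)^2/\log\rho\to\infty$, choose $k_j$ with $k_j/j\to\infty$ and $2k_j\le w(4^j)^2$ for large $j$. Then $\U u\in\Sch$. However, $|V_\varphi u|\ge b\,2^{-j}k_j^{-1/4}$ at a point at distance $\sqrt{2k_j}$ from $Z_j$, so $V_\varphi u$ does not decay rapidly on the tube.

If $w(\rho)^2/\log\rho\to0$, take $k_j=j$. Then $\U u\notin\Sch$. On the ball of radius $w(|Z|)$ about $Z\in\Sin$, the terms with $|Z-Z_j|\ge|Z|/2$ contribute $O(e^{-b|Z|^2})$ to $V_\varphi u$. At most one term remains. It has $j$ comparable to $\log|Z|$ and is bounded by $(Cw(|Z|)^2/j)^{j/2}$. So $V_\varphi u$ decays rapidly on the tube.

\subsection{Smoothing estimates}

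We prove Theorem~\ref{th5}; all constants are as in its statement. Apply Lemma~\ref{packet} to $\K=\U$ and $K=R$, so that now $\psi=\U\varphi$. By Lemma~\ref{energy} and (\ref{damp}),
\begin{equation}\label{dG}
C^{-1}\Gr\le d_R\le C\Gr.
\end{equation}

Let $u\in\Sch$. Apply $\U$ to the inversion formula in (\ref{moyal}) and change variables by $\Theta_R$, whose norm is at most $C$. This gives
$$\U u=\int_{\rr^{2n}}f(X)e^{-d_R(X)}\T_X\psi\,dX,\qquad\|f\|_{L^2}\le C\|u\|.$$
For $\mathcal I\subset\{1,\dots,m\}$, let $\psi_{\mathcal I}=(\prod_{j\in\mathcal I}\ell_j^w)\psi$, with the factors in increasing order. By (\ref{ccr}),
\begin{equation}\label{sum}
\ell_1^w\cdots\ell_m^w\U u=\sum_{\mathcal I}\int_{\rr^{2n}}f(X)\,e^{-d_R(X)}\Big(\prod_{j\notin\mathcal I}\ell_j(X)\Big)\T_X\psi_{\mathcal I}\,dX.
\end{equation}
Let $k=|\mathcal I|$. From $|\ell_j(X)|\le|\ell_j|_{t,\tau}\sqrt{\Gr(X)}$ and (\ref{dG}),
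$$e^{-d_R(X)}\prod_{j\notin\mathcal I}|\ell_j(X)|\le C^{m-k}\sqrt{(m-k)!}\,\prod_{j\notin\mathcal I}|\ell_j|_{t,\tau}.$$
Next, (\ref{egorov}) gives $\psi_{\mathcal I}=\U\prod_{j\in\mathcal I}(\ell_j\circ R)^w\varphi$. The quantization of a linear form of Euclidean norm one maps the span of the Hermite functions of degree $<l$ into that of degree $\le l$, with norm at most $C\sqrt l$. The Euclidean norm of $\ell_j$ is at most $C|\ell_j|_{t,\tau}$, because $\Gr(X)\le C|X|^2$. Hence
$$\|\psi_{\mathcal I}\|\le C^k\sqrt{k!}\,\prod_{j\in\mathcal I}|\ell_j|_{t,\tau}.$$
By (\ref{moyal}) and duality, the map $f\mapsto\int f(X)\T_X\chi\,dX$ has norm $(2\pi)^{n/2}\|\chi\|$ from $L^2(\rr^{2n})$ to $L^2(\rr^n)$. Adding the $2^m$ terms of (\ref{sum}) gives the upper bound.

For the lower bound, note that $\psi$ is even, so $(\ell^w\psi,\psi)=0$. Jensen's inequality for the spectral measure of the selfadjoint operator $\ell^w$ then gives
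$$\|(\ell^w)^m\U\T_{\Theta_RX}\varphi\|=e^{-d_R(X)}\|(\ell^w+\ell(X))^m\psi\|\ge e^{-C\Gr(X)}|\ell(X)|^m\|\psi\|.$$
By Lemma~\ref{vac}, $\|\psi\|\ge|\D|^{-1/2}\ge C^{-1}$. Taking the supremum over $\Gr(X)\le m$ and using $m^m\ge m!$ ends the proof.

\section{Appendix: the relative wave front set}\label{s5}

We use the following standard facts~\cite[Chapters~3 and~11]{Gro}. For $u,\psi\in\Sch(\rr^n)$,
\begin{equation}\label{moyal}
\|V_\psi u\|_{L^2}=(2\pi)^{n/2}\|\psi\|\|u\|,\qquad u=(2\pi)^{-n}\int_{\rr^{2n}}V_\varphi u(Y)\,\T_Y\varphi\,dY,
\end{equation}
where the integral converges in $\Sch(\rr^n)$. For $u\in\Sch'(\rr^n)$ and non-zero $\psi,\psi'\in\Sch(\rr^n)$, there are $C,m\geq0$ such that
\begin{equation}\label{conv}
|V_\psi u(X)|\le C\langle X\rangle^m,\qquad|V_{\psi'}u|\le C\,|V_\psi u|*|V_{\psi'}\psi|.
\end{equation}
If $\psi$ and $\psi'$ are Gaussians, then $|V_{\psi'}\psi(X)|\le Ce^{-b|X|^2}$ for some $b>0$.

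In all our scales, $\log\langle X\rangle\le C\omega(X)$ and $\omega(X)\le\langle X\rangle^2$. Moreover, $\omega(X')\ge\omega(X)/4$ whenever $|X'|\ge|X|/2$.

\begin{lemma}\label{window}
Let $\psi,\psi'$ be Gaussians. Suppose that $M_r^\psi u$ is negligible on a set $\Gamma$ for some $r>0$. Then $M_{r'}^{\psi'}u$ is negligible on $\Gamma$ for some $r'>0$. In the scales $(\mathrm G)$ and $(\mathrm B_s)$, this holds for every $r'>0$.
\end{lemma}

\begin{proof}
Splitting the convolution in (\ref{conv}) at the radius $\rho\sqrt{\omega(Z)}$, we get for every $\rho>0$
\begin{equation}\label{split}
M_\rho^{\psi'}u(Z)\le CM_{2\rho}^\psi u(Z)+C_\rho\langle Z\rangle^me^{-b\rho^2\omega(Z)/2}.
\end{equation}
In the scale $(\mathrm R_s)$ we take $\rho=r/2$. In the other scales, it suffices to show that $M_\rho^\psi u$ is negligible on $\Gamma$ for every $\rho$. Indeed, we may then use (\ref{split}) with $\rho\ge r'$ arbitrarily large.

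Write $\psi=\gamma e^{\frac i2\langle\Omega x,x\rangle}$. The Fourier transform $f_Z$ of $\overline\psi\,\T_{-Z}u$ is an entire function. For $W=(y,\eta)$, expanding $\T_W\psi$ gives
$$|V_\psi u(Z+W)|=e^{-\frac12\langle\im\Omega\,y,y\rangle}\,|f_Z(\eta-\overline\Omega y)|.$$
The map $W\mapsto\eta-\overline\Omega y$ is a real linear isomorphism onto $\cc^n$. Let $\mathfrak m_\rho(Z)$ be the maximum of $|f_Z|$ on the ball of radius $\rho\sqrt{\omega(Z)}$ about $0$.

By (\ref{conv}), $\mathfrak m_\rho\le C_\rho e^{C_\rho\omega}$ for every $\rho$. For a small $\rho_0$, we have $\mathfrak m_{\rho_0}\le e^{C\omega}M_r^\psi u$, which is negligible on $\Gamma$. Hadamard's three circles theorem, applied on the complex lines through $0$, gives
$$\mathfrak m_\rho^2\le\mathfrak m_{\rho_0}\,\mathfrak m_{\rho^2/\rho_0},\qquad\rho>\rho_0.$$
So every $\mathfrak m_\rho$ is negligible on $\Gamma$, and hence so is every $M_\rho^\psi u$.
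\end{proof}

\begin{lemma}\label{tube}
Let $d\ge0$ be a quadratic form on $\rr^{2n}$ with zero set $S$. Let $\psi$ be a Gaussian and $Z_0\in\rr^{2n}\setminus\{0\}$. Then $e^{-d}V_\psi u$ is negligible on a conic neighborhood of $Z_0$ in $\rr^{2n}$ if and only if $Z_0\notin WF_S(u)$.
\end{lemma}

\begin{proof}
If $Z_0\notin S$, then $d(X)\ge b|X|^2$ on a conic neighborhood of $Z_0$, and both conditions hold. Let $Z_0\in S$. By Lemma~\ref{window}, we may use the window $\psi$ in Definition~\ref{def}.

Suppose that $e^{-d}|V_\psi u|\le C_Ne^{-N\omega}$ on a conic neighborhood $\Gamma$ of $Z_0$. Take $r>0$ small and a small conic neighborhood $\Gamma'$ of $Z_0$ in $S$. For $Z\in\Gamma'$ with $|Z|\ge1$ and $|W|\le r\sqrt{\omega(Z)}$, we then have $Z+W\in\Gamma$ and $|Z+W|\ge|Z|/2$. Since $d(Z+W)=d(W)\le C|W|^2$,
$$M_r^\psi u(Z)\le C_Ne^{(Cr^2-N/4)\omega(Z)}.$$
In the scales $(\mathrm G)$ and $(\mathrm B_s)$, the number $N$ is arbitrary. In $(\mathrm R_s)$, we decrease $r$ so that $Cr^2<N/4$. In either case $Z_0\notin WF_S(u)$.

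Conversely, suppose that $M_r^\psi u$ is negligible on a conic neighborhood $\Gamma'$ of $Z_0$ in $S$. Write $X=Z+W$, with $Z\in S$ and $W$ orthogonal to $S$, so that $d(X)\ge b|W|^2$. For $X$ in a small conic neighborhood of $Z_0$, we have $Z\in\Gamma'$ and $|Z|\ge|X|/2$. Distinguishing whether or not $|W|\le r\sqrt{\omega(Z)}$, we find
$$e^{-d(X)}|V_\psi u(X)|\le M_r^\psi u(Z)+C\langle Z\rangle^me^{-br^2\omega(Z)}.$$
Since $\omega(Z)\ge\omega(X)/4$, this is negligible in the scale $(\mathrm R_s)$. In the other scales, Lemma~\ref{window} allows $r$ to be arbitrarily large with the same $\Gamma'$, and the same conclusion follows.
\end{proof}

\end{document}
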